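\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\so}{\text{\it so}}

\begin{document}

\begin{center}
{\LARGE\bf Paving over singular MASAs by random coloring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give an elementary proof of the theorem of Popa and Vaes that ultraproducts of singular MASAs have paving size $C\eps^{-2}$, with the optimal constant $C=4$. The paving is a random coloring of a fine partition, and its moments are bounded by comparing two projections on a Hilbert space. No free independence, dilation or free probability is needed. We also shorten the proofs of their theorems on norm paving and on Cartan subalgebras.
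\end{abstract}

\section{Introduction}

The Kadison--Singer problem \cite{KS59} concerns the diagonal MASA (maximal abelian $^*$-subalgebra) of $\mathcal B(\ell^2\mathbb N)$. Its solution by Marcus, Spielman and Srivastava \cite{MSS13} shows that a self-adjoint contraction $x$ with zero diagonal can be \emph{paved}: there are $n\leq C\eps^{-4}$ diagonal projections $p_s$ with sum $1$ such that $\|\sum_s p_sxp_s\|\leq\eps$.

Popa \cite{P13} proved a paving theorem for ultraproducts of \emph{singular} MASAs, those that contain every unitary normalizing them. Popa and Vaes then studied arbitrary MASAs in \cite{PV14}. Their main quantitative result, \cite[Theorem 5.1]{PV14}, is that in the singular case fewer than $1+16\eps^{-2}$ projections pave any finite set of self-adjoint elements at once. In \cite{PV15} they lowered $16$ to the optimal value $4$. Both proofs have three stages. One first constructs a freely independent subalgebra by incremental patching \cite[Theorem 4.1]{P13}. One then dilates the given elements to projections or unitaries in a free product. Finally one applies a norm computation from \cite{V86} or \cite{AO76}.

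Our main purpose is to prove this theorem, in its optimal form, without any of these stages (see Theorem \ref{thm.singular}). Singularity says that, up to a small error in trace, all blocks $e_ixe_j$ of $x$ along a fine partition have small norm. We color the $e_i$ at random. On the $L^2$-space of the colorings, the projection onto one color makes a small constant angle with a second projection $R$, and $RxR$ is negligible on functions of low degree. The angle alone gives the optimal bound. The proof is self-contained.

Random paving of matrices with small entries goes back to \cite{BT91} (see also \cite{T08}). The device of bounding trace moments by operator norms on polynomials of low degree is taken from the work \cite{BKNPW26} on matrix concentration. Lemma \ref{lem.blocks} is a form of the known weak mixing property of singular MASAs (see \cite{SSWW07,M08}), for which we give a direct proof. Random partitions and phases also appear in the recent solution \cite{OA26a,OA26b} of the general paving conjecture of \cite{PV14}, where they serve to approximate a free product model. That work paves one element over an arbitrary MASA with $5\cdot10^8\eps^{-2}$ projections, so it does not contain Theorem \ref{thm.singular}. We neither use nor reprove it.

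Sections 3 and 4, which are independent of Section 2, treat the other two paving theorems of \cite{PV14}. In Section 3 we show that norm paving forces type I. One spectral projection of the modular operator replaces the Connes--St{\o}rmer theorem, the discrete decomposition and the division into types. In Section 4 we treat Cartan subalgebras. There the idea remains that of \cite{PV14}, and only the approximation argument is shortened.

Throughout, a \emph{partition} of $A$ is a finite family $P$ of projections in $A$, possibly zero, with sum $1$. Partitions are directed by refinement, and we write $\Phi_P(x)=\sum_{e\in P}exe$.

\section{Paving over singular MASAs}

In this section, finite von Neumann algebras come with a faithful normal tracial state $\tau$. Given a MASA $A\subset M$, we denote by $E$ the trace preserving expectation onto $A$ and by $M\ominus A$ its kernel. The $\Phi_P$ form a decreasing net of orthogonal projections on $L^2(M)$, with limit $E$ because $A'\cap M=A$. We put
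$$c_n=\frac{2\sqrt{n-1}}{n}\;.$$
The following statement is \cite[Theorem 4.1]{PV15}, and it contains \cite[Theorem 5.1]{PV14}.

\begin{theorem}\label{thm.singular}
Let $A_m\subset M_m$ be singular MASAs in finite von Neumann algebras, $\omega$ a free ultrafilter on $\mathbb N$, and $\bA=\prod_\omega A_m\subset\bM=\prod_\omega M_m$. For every countable set $X\subset\bM\ominus\bA$ and every $n\geq2$, there is a partition $p_1,\ldots,p_n$ of $\bA$ such that
$$\Bigl\|\sum_{s=1}^np_sxp_s\Bigr\|\leq c_n\|x\|\quad\text{for all}\;\;x\in X\;.$$
In particular, fewer than $1+4\eps^{-2}$ projections suffice to obtain the bound $\eps\|x\|$ for all $x\in X$.
\end{theorem}

We begin with the estimate for a random coloring.

\begin{lemma}\label{lem.color}
Let $e_1,\ldots,e_N\in M$ be projections with sum $1$, and let $x\in M$ be a contraction with $\|e_ixe_j\|\leq\delta$ for all $i,j$. Let $n\geq2$, choose $\sigma$ uniformly in $\Omega=\{1,\ldots,n\}^N$, and put
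$$p_s=\sum_{i\,:\,\sigma_i=s}e_i\quad\text{and}\quad y=\sum_{s=1}^np_sxp_s\;.$$
Then $\bE\,\tau(|y|^{2k})\leq(c_n+k\delta)^{2k}$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Functions $\Omega\to M$ act on $H=L^2(\Omega,L^2(M))$ by left multiplication. Let $\bE_i$ be the projection on $H$ that averages over $\sigma_i$. The $\bE_i$ commute with each other and with $M$. So we have the Efron--Stein decomposition $H=\bigoplus_{S\subset\{1,\ldots,N\}}H_S$, where $\bE_i=0$ on $H_S$ if $i\in S$ and $\bE_i=1$ on $H_S$ otherwise. A vector has \emph{degree at most $d$} if it lies in $\bigoplus_{|S|\leq d}H_S$. Equivalently, it is a sum of functions that each depend on at most $d$ coordinates.

Fix a color $s$ and write $p=p_s=\sum_i\chi_ie_i$, where $\chi_i$ is the indicator function of $\{\sigma_i=s\}$. Then $x$ preserves every $H_S$, while $p$ raises the degree by at most one. We compare $p$ with the projection
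$$R=\sum_{i=1}^N(1-\bE_i)\,e_i\;.$$
On $H_S$, it acts as $e_S=\sum_{i\in S}e_i$. Now $e_Sxe_S$ is a block matrix of size $|S|$ whose entries have norm at most $\delta$. Hence
\begin{equation}\label{eq.small}
\|RxR\xi\|\leq d\delta\|\xi\|\quad\text{if $\xi$ has degree at most $d$.}
\end{equation}
Also, $\chi_i\bE_i\chi_i=\frac1n\chi_i$ gives
\begin{equation}\label{eq.angle}
p(1-R)p=\tfrac1n\,p\;.
\end{equation}

Take unit vectors $\xi,\eta\in pH$, with $\xi$ of degree at most $d$. Put $\beta=\sqrt{n-1}\geq1$ and $\xi_\pm=(1-R)\xi\pm\beta^{-1}R\xi$, and define $\eta_\pm$ in the same way. By \eqref{eq.angle}, these four vectors have squared norm $2/n$. Expanding the right hand side, one checks that
$$\langle x\xi,\eta\rangle=\frac{\beta+1}{2}\langle x\xi_+,\eta_+\rangle-\frac{\beta-1}{2}\langle x\xi_-,\eta_-\rangle+(1-\beta^{-2})\langle RxR\xi,\eta\rangle\;.$$
With \eqref{eq.small}, we get $|\langle x\xi,\eta\rangle|\leq2\beta/n+d\delta$. Thus
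$$\|px\xi\|\leq(c_n+d\delta)\|\xi\|\quad\text{for all $\xi\in pH$ of degree at most $d$,}$$
and the same holds for $x^*$.

The function $p$, viewed as a vector in $pH$, has degree at most $1$ and squared norm $1/n$. Apply to it $k$ operators, alternately $px$ and $px^*$, starting with $px$. Each is applied to a vector of degree at most $k$, and the final vector has squared norm $\bE\,\tau(|pxp|^{2k})$. So this number is at most $\frac1n(c_n+k\delta)^{2k}$. Summing over the $n$ colors proves the lemma.
\end{proof}

Singularity enters only through the next lemma, where $\|z\|_4^4=\tau(|z|^4)$.

\begin{lemma}\label{lem.blocks}
If $A\subset M$ is a singular MASA and $x\in M\ominus A$, then
$$\lim_P\;\sum_{e,f\in P}\|exf\|_4^4=0\;.$$
\end{lemma}

\begin{proof}
For any $x\in M$ and partitions $P,Q$ of $A$, put
$$\gamma_{P,Q}(x)=\sum_{e\in P,\,f\in Q}\|exf\|_4^4=\sum_{e\in P}\|\Phi_Q(x^*ex)\|_2^2\;.$$
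This decreases when $Q$ is refined. Since $\gamma_{P,Q}(x)=\gamma_{Q,P}(x^*)$, it also decreases when $P$ is refined. So the limit $\gamma(x)$ in the lemma exists, and
\begin{equation}\label{eq.gamma}
\gamma(x)=\gamma(x^*)=\inf_P\sum_{e\in P}\|E(x^*ex)\|_2^2\;.
\end{equation}

{\it Claim. If $\gamma(x)>0$, there is $y\in M$ in the $\|\cdot\|_2$-closed span of $AxA$, with $\gamma(y)>0$, such that for every projection $e\in A$ we have $ey=y\theta(e)$ for some projection $\theta(e)\in A$.}

View the elements of $A$ as functions. For projections $g\in A$, put
$$\Psi(g)=E(x^*gx)\quad\text{and}\quad\mu(g)=\inf_P\max_{e\in P}\Psi(ge)\;.$$
One may think of $\mu(g)$ as the mass of the heaviest atom of $\Psi$ inside $g$. The infimum is the limit of a decreasing net, so $\mu(1)=\max_{g\in Q}\mu(g)$ for every partition $Q$. From $\sum_{e\in P}\Psi(e)^2\leq\Psi(1)\max_{e\in P}\Psi(e)$ and \eqref{eq.gamma}, we get $\mu(1)\neq0$.

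If we had $2\mu(g)\leq\Psi(g)$ for all $g$, then $2\mu(1)\leq\max_{g\in Q}\Psi(g)$ for all $Q$, and thus $2\mu(1)\leq\mu(1)$, which is absurd. So for some $g$, the projection $f=1_{\{2\mu(g)>\Psi(g)\}}$ is nonzero. Replacing $x$ by $gx$, we may assume that $g=1$. Note that $\Psi(1)>0$ on $f$, since $\mu(1)\leq\Psi(1)$.

Define $\theta(e)=f\,1_{\{2\Psi(e)>\Psi(1)\}}$. At almost every point of $f$, exactly one member of any given partition carries more than half of the mass $\Psi(1)$. So $\theta$ sends partitions of $1$ to partitions of $f$, and it preserves order. Therefore the maps
$$T_P(z)=\sum_{e\in P}ez\theta(e)$$
form a decreasing net of orthogonal projections on $L^2(M)$. Moreover, $\|T_P(x)\|\leq\|x\|$ and
$$\|T_P(x)\|_2^2=\sum_{e\in P}\tau(\Psi(e)\theta(e))\geq\tfrac12\tau(\Psi(1)f)>0\;.$$
So $T_P(x)$ converges in $\|\cdot\|_2$ to a nonzero $y\in M$, which satisfies $ey=y\theta(e)$. Finally $E(y^*ey)=E(y^*y)\theta(e)$, so that $\gamma(y)=\|E(y^*y)\|_2^2>0$ by \eqref{eq.gamma}. This proves the claim.

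Now suppose that $E(x)=0$ and $\gamma(x)>0$. Take $y$ and $\theta$ as in the claim. Since $\gamma(y^*)>0$, we can apply the claim again, to $y^*$. This gives a nonzero $w\in M$ in the closed span of $AyA$ with $ew^*=w^*\theta'(e)$ for certain projections $\theta'(e)\in A$. From $y$, the element $w$ inherits the relations $E(w)=0$ and $ew=w\theta(e)$. For $a\in A$, we find $ewaw^*=w\theta(e)aw^*=waw^*e$. Thus $wAw^*\subset A$, and in the same way $w^*Aw\subset A$.

As $w\notin A$, there is a projection $e\in A$ with $ew(1-e)\neq0$. The modulus of this element lies in $A$, so its polar part $v=ev(1-e)$ also satisfies $vAv^*\subset A$ and $v^*Av\subset A$. Then $u=v+v^*+1-vv^*-v^*v$ is a self-adjoint unitary that normalizes $A$. Since $eu(1-e)=v\neq0$, this contradicts singularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.singular}]
First consider one singular MASA $A\subset M$, a finite set of contractions $F\subset M\ominus A$ and $\eta>0$. We find a partition $P$ of $A$ with $n$ members such that
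\begin{equation}\label{eq.local}
\text{for all $x\in F$, there is $z\in M$ with }\|z\|\leq c_n+\eta\text{ and }\|\Phi_P(x)-z\|_2\leq2\eta\;.
\end{equation}
Choose $k$ so that $|F|(c_n+\eta/2)^{2k}\leq\eta^2(c_n+\eta)^{2k}$, and put $\delta=\eta/(2k)$. Lemma \ref{lem.blocks} gives a partition $e_1,\ldots,e_N$ of $A$ with $\sum_{i,j}\|e_ixe_j\|_4^4\leq\delta^4\eta^2$ for all $x\in F$.

Given $x\in F$, let $r_{ij}\leq e_j$ be the spectral projection of $|e_ixe_j|$ for $(\delta,\infty)$, and put $q=1-\bigvee_{i,j}r_{ij}$. Then $q$ commutes with all $e_j$, and $\tau(1-q)\leq\eta^2$ by Chebyshev's inequality. So $x'=xq$ is a contraction with
$$\|x-x'\|_2\leq\eta\quad\text{and}\quad\|e_ix'e_j\|=\|e_ixe_jq\|\leq\delta\;.$$
Apply Lemma \ref{lem.color} to each $x'$ and add the estimates. We obtain one coloring, and thus one partition $P$, for which all the elements $y=\Phi_P(x')$ satisfy $\tau(|y|^{2k})\leq\eta^2(c_n+\eta)^{2k}$. The spectral projection $r$ of $|y|$ for $(c_n+\eta,\infty)$ then has trace at most $\eta^2$. Hence $z=y(1-r)$ satisfies \eqref{eq.local}.

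Now write $X=\{x^1,x^2,\ldots\}$, where we may assume that $\|x^l\|=1$. Each $x^l$ is represented by contractions $x^l_m\in M_m\ominus A_m$. Indeed, start with any representing sequence of contractions $x_m$, and put $a_m=E(x_m)$ and $b_m=(1+|a_m|)^{-1/2}$. Since $\lim_\omega\|a_m\|_2=0$, the elements $b_m(x_m-a_m)b_m\in M_m\ominus A_m$ represent the same element. They are contractions because
$$|\langle(x_m-a_m)\xi,\zeta\rangle|\leq\|\xi\|\,\|\zeta\|+\bigl\||a_m|^{1/2}\xi\bigr\|\,\bigl\||a_m|^{1/2}\zeta\bigr\|\leq\|b_m^{-1}\xi\|\,\|b_m^{-1}\zeta\|\;.$$
Apply \eqref{eq.local} in $M_m$, with $F=\{x_m^1,\ldots,x_m^m\}$ and $\eta=1/m$. The resulting partitions define a partition $P$ of $\bA$ with $\|\Phi_P(x^l)\|\leq c_n$ for all $l$. For the last statement, take $n=\lceil4\eps^{-2}\rceil$, the case $n=1$ being trivial.
\end{proof}

\begin{remark}
The order $\eps^{-2}$ cannot be improved over any MASA $A$ in a II$_1$ factor. For completeness we recall the argument of \cite[Proposition 5.4]{PV14}, which follows \cite{CEKP07}. For arbitrarily large $r$, there is a symmetric $r\times r$ matrix $C$ with zero diagonal, entries $\pm1$ elsewhere, and $C^2=r-1$ (Paley's conference matrices). Take a partition $e_1,\ldots,e_r$ of $A$ and partial isometries with $v_i^*v_i=e_i$ and $v_iv_i^*=e_1$. Then $x=(r-1)^{-1/2}\sum_{i,j}C_{ij}v_i^*v_j$ is a self-adjoint unitary with $E(x)=0$. For a partition $p_1,\ldots,p_n$ of $A$ or $A^\omega$, the elements $T_s=\sum_iv_ip_sv_i^*$ have sum $re_1$, so that
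$$\Bigl\|\sum_sp_sxp_s\Bigr\|_2^2=\frac{\sum_s\|T_s\|_2^2-1}{r-1}\geq\frac{r/n-1}{r-1}\;.$$
If $n<\eps^{-2}$, this exceeds $\eps^2$ for large $r$.
\end{remark}

\section{Norm paving and type I von Neumann algebras}

A MASA $A\subset M$ has the \emph{norm paving property} if for all $x\in M$ and $\eps>0$, there are a partition $P$ of $A$ and $a\in A$ with $\|a\|\leq\|x\|$ and $\|\Phi_P(x)-a\|\leq\eps\|x\|$. As in \cite{PV14}, the positive results of this section and the next rest on \cite[Theorem 6.1]{MSS13}, in the following form.
\begin{quote}
(MSS) For $0<\eps<1$ and every self-adjoint matrix $T$ with $\|T\|\leq1$, there is a partition $P$ of the diagonal matrices, with at most $12^4\eps^{-4}$ members, such that $\|\Phi_P(T)-\operatorname{diag}(T)\|\leq\eps$.
\end{quote}
The next result is \cite[Theorem 3.3]{PV14}. The semifinite case of $2^\circ\Leftrightarrow3^\circ$ is due to Akemann and Sherman \cite{AS12}.

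\begin{theorem}\label{thm.norm}
For a MASA $A$ in a von Neumann algebra $M$ with separable predual, the following are equivalent.
\begin{itemize}
\item[$1^\circ$] $A\subset M$ has the norm paving property.
\item[$2^\circ$] Every conditional expectation of $M$ onto $A$ is normal.
\item[$3^\circ$] $M$ is of type I and there is a normal conditional expectation onto $A$.
\end{itemize}
If there is a normal conditional expectation and $A$ contains no nonzero abelian projection of $M$, then there is also a singular conditional expectation onto $A$.
\end{theorem}

The new ingredient is the following lemma. It uses the Powers--St{\o}rmer inequality $\|\xi_\psi-\xi_\vphi\|^2\leq\|\psi-\vphi\|$ for the positive cone vectors of normal states \cite[Lemma 2.10]{H75}. That inequality is also used in \cite[Section 2]{OA26b}, for MASAs without a normal expectation.

\begin{lemma}\label{lem.states}
Let $A\subset M$ be a MASA contained in the centralizer of a faithful normal state $\vphi$. Assume that $A$ contains no nonzero abelian projection of $M$. For every $\delta>0$, there are a normal state $\psi$ with $\psi|_A=\vphi|_A$ and a projection $r\in M$ with $\psi(r)-\vphi(r)\geq1-\delta$.
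\end{lemma}

\begin{proof}
Write $z(f)$ for the central support of a projection $f\in A$, and note that $A$ contains the center. If $z\leq z(f)$ is a nonzero central projection, then $fz$ is not abelian. So there is a projection $g\leq fz$ in $A$ with $gM(fz-g)\neq0$, that is, $z(g)z(fz-g)\neq0$. By exhaustion over the center, $f=f_1+f_2$ with projections $f_i\in A$ such that $z(f_1)=z(f_2)=z(f)$. Iterating, we find projections $q\leq f$ in $A$ with $z(q)=z(f)$ and $\vphi(q)$ arbitrarily small.

Let $(H,\xi_\vphi,J,\Delta)$ be the modular data of $\vphi$ and put $\lambda=\delta^2/2$. The projection $Q_1=1_{(0,\lambda]}(\Delta)$ commutes with $A$. Let $f$ be the largest projection in $A$ with $fQ_1=0$. Then $\Delta\geq\lambda$ on $fH$, so
\begin{equation}\label{eq.modular}
\lambda\,\vphi(y^*y)\leq\|\Delta^{1/2}y\xi_\vphi\|^2=\vphi(yy^*)\quad\text{for all}\;\;y\in fM\;.
\end{equation}
Choose $q\leq f$ as above with $\vphi(q)\leq\lambda^2$. The projection $Q_2=fJqJ$ commutes with $A$ and is orthogonal to $Q_1$. If a projection $e\in A$ annihilates both, then $e\leq f$ and $eMq=0$, so $e=0$. Thus $A$ acts faithfully on $(Q_1+Q_2)H$. Being abelian and countably decomposable, it has a separating vector there, so each of its normal states is a vector state there. Take a unit vector $\xi\in(Q_1+Q_2)H$ whose state $\psi$ on $M$ restricts to $\vphi$ on $A$.

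For every contraction $u\in M$, we have, using \eqref{eq.modular} in the second line,
\begin{align*}
\|Q_1Ju\xi_\vphi\|^2&=\|Q_1\Delta^{1/2}u^*\xi_\vphi\|^2\leq\lambda\;,\\
\|Q_2Ju\xi_\vphi\|^2&=\|quf\xi_\vphi\|^2\leq\lambda^{-1}\vphi(q)\leq\lambda\;.
\end{align*}
Hence $|\langle\xi,Ju\xi_\vphi\rangle|\leq\delta$. The cone vector of $\psi$ has the form $\xi_\psi=Ju^*J\xi$ for a partial isometry $u\in M$. So $\langle\xi_\psi,\xi_\vphi\rangle\leq\delta$, and $\|\psi-\vphi\|\geq2-2\delta$. Let $r$ be the support of the positive part of $\psi-\vphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.norm}]
Fix an increasing sequence of partitions $P_k$ generating $A$. We begin with the last statement. A normal expectation $E$ is faithful, since its support lies in $A'\cap M=A$. Fix a faithful normal state $\vphi=\vphi\circ E$. Apply Lemma \ref{lem.states} to $A\subset\Phi_{P_k}(M)$ with $\delta=4^{-k}$, obtaining $\psi_k$ and $r_k$. Let $\psi$ be a weak$^*$ cluster point of the states $\psi_k\circ\Phi_{P_k}$.

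Then $\psi|_A=\vphi|_A$, and $\psi$ commutes with every $P_k$. By the Cauchy--Schwarz inequality and the normality of $\psi|_A$, it commutes with all of $A$. So the formula $\vphi(a\cE(x))=\psi(ax)$, $a\in A$, defines a conditional expectation $\cE$ onto $A$.

The function $h(t)=t/(1+t)$ is operator monotone, so we can define
$$s_m=\sup_{l\geq m}h\Bigl(\sum_{k=m}^l2^kr_k\Bigr)\leq1\;.$$
We have $\vphi(s_m)\leq\sum_{k\geq m}2^{-k}\to0$. Also $s_m\geq h(2^k)r_k$ for all $k\geq m$, so that $\psi(s_m)=1$. Therefore $\psi$ dominates no nonzero normal positive functional, and $\cE$ is singular.

$1^\circ\Rightarrow2^\circ$. Every conditional expectation $\cE$ onto $A$ satisfies $\cE\circ\Phi_P=\cE$, so paving makes it unique. We now argue as in \cite[Corollary 3.3]{AS12}. All pointwise weak$^*$ cluster points of $(\Phi_{P_k})$ are conditional expectations onto $A$, so this sequence converges to $\cE$. As $M_*$ is weakly sequentially complete, $\cE$ is normal.

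$2^\circ\Rightarrow3^\circ$. The same cluster points provide an expectation $E$, which is normal by assumption. Take a maximal orthogonal family of nonzero abelian projections of $M$ lying in $A$, with sum $1-f$. If $f\neq0$, there is a singular expectation $\cE:fMf\to Af$, and $x\mapsto\cE(fxf)+(1-f)E(x)$ is not normal. So $f=0$, and $M$ is of type I.

$3^\circ\Rightarrow1^\circ$. Under $3^\circ$, the unit is a sum of abelian projections of $M$ lying in $A$ \cite[Theorem 4.1]{AS12}. Hence $A\subset M$ is the reduction, by a diagonal projection, of $\ell^\infty\mathbin{\overline\otimes}L^\infty(Y)\subset\mathcal B(\ell^2)\mathbin{\overline\otimes}L^\infty(Y)$ for some probability space $Y$. View a self-adjoint contraction $x$ as a measurable field of matrices $x(t)$, and put $n=\lfloor12^4\eps^{-4}\rfloor$. By (MSS) and compactness, the colorings in $\{1,\ldots,n\}^{\mathbb N}$ that $\eps$-pave every finite corner of $x(t)$ form a nonempty closed set. Its lexicographically first element is measurable in $t$, because a finite word extends to such a coloring if and only if it extends to an $\eps$-paving of each finite corner. This gives a partition $P$ with $\|\Phi_P(x)-E(x)\|\leq\eps$. For general $x$, take a common refinement of pavings of its real and imaginary parts.
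\end{proof}

\begin{remark}
In \cite{PV14}, the failure of $2^\circ$ is stated as the existence of singular expectations. Because of direct summands such as $\mathbb C\subset\mathbb C$, this must be read on a nonzero corner $fMf$ with $f\in A$. The proof above gives such a corner when a normal expectation exists. Otherwise, let $\cE_{\rm n}$ be the normal part of any expectation $\cE$. The kernel projection $f$ of $\cE_{\rm n}(1)$ is nonzero, since else $\cE_{\rm n}(1)^{-1}\cE_{\rm n}$ would be a normal expectation. Then $\cE$ is singular on $fMf$.
\end{remark}

\section{Strong paving over Cartan subalgebras}

Following \cite{PV14}, an element $x=x^*\in M$ is $(\eps,n)$ \emph{\so-pavable} over $A$ if there are partitions $P$ of $A$ with $n$ members, elements $a\in A$ with $\|a\|\leq\|x\|$, and projections $q\in M$ arbitrarily close to $1$ in the strong topology, such that $\|q(\Phi_P(x)-a)q\|\leq\eps\|x\|$. The next result is \cite[Theorem 4.1]{PV14}, with $13$ in place of $25$ in the amenable case.

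\begin{theorem}
Let $0<\eps<1$ and $n=\lfloor13^4\eps^{-4}\rfloor$. Every self-adjoint $x\in M$ is $(\eps,n)$ \so-pavable over $A$ in each of the following cases.
\begin{itemize}
\item[$1^\circ$] $A$ is a Cartan subalgebra of an amenable von Neumann algebra $M$.
\item[$2^\circ$] $A=L^\infty(X)\subset M=A\rtimes\Gamma$, for an essentially free, ergodic, probability measure preserving profinite action of a countable group $\Gamma$.
\end{itemize}
In case $2^\circ$, every self-adjoint element of $M^\omega$ has an $\eps$-paving in norm by $n$ projections of $A^\omega$.
\end{theorem}

\begin{proof}
Put $\eps_0=12\eps/13$ and let $x$ be a self-adjoint contraction. The seminorms $\|z\|_\vphi=\vphi(z^*z)^{1/2}$, for normal states $\vphi=\vphi\circ E$, define the strong topology on bounded sets. In case $2^\circ$ we need only $\vphi=\tau$. It suffices to find $P$ with $n$ members and a self-adjoint contraction $a\in A$ such that
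$$\Phi_P(x)-a=y+z\;,\quad y=y^*\;,\quad\|y\|\leq\eps_0\;,\quad\|z\|_\vphi\;\text{arbitrarily small.}$$
Indeed, we then take for $q$ the spectral projection of $|z|$ for $[0,\eps-\eps_0]$. The statement on $M^\omega$ follows by applying the decomposition along a representing sequence. Since $\Phi_P$ contracts $\|\cdot\|_\vphi$, we may replace $x$ by any nearby self-adjoint contraction.

$1^\circ$ By the Connes--Feldman--Weiss theorem \cite{CFW81}, $x$ is a strong limit of self-adjoint contractions lying in finite dimensional $^*$-subalgebras $B$ for which $B\cap A$ is maximal abelian in $B$. Apply (MSS) in $B$.

$2^\circ$ Write $X=\varprojlim\Gamma/\Gamma_m$ and $A_m=\ell^\infty(\Gamma/\Gamma_m)$. The algebraic crossed product $B_m$ of $A_m$ by $\Gamma$ has a natural representation $\pi_m$ on $\ell^2(\Gamma/\Gamma_m)$, which maps $A_m$ onto the diagonal matrices. By the Kaplansky density theorem, we may assume that $x\in B_l$. Then $\|\pi_m(x)\|\leq K$ for some $K\geq1$ and all $m\geq l$. Replace $x$ by $h(x)$, where the real polynomial $h$ is bounded by $1$ on $[-K,K]$ and close to the identity on $[-1,1]$. We may thus assume that $K=1$.

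By (MSS), there are partitions $P_m$ of $A_m$ with $n$ members and self-adjoint contractions $a_m\in A_m$ such that $y_m=\Phi_{P_m}(x)-a_m$ satisfies $\|\pi_m(y_m)\|\leq\eps_0$. The $y_m$ have norm at most $2$, and their Fourier coefficients are supported in one finite subset of $\Gamma$. By essential freeness, the proportion of points of $\Gamma/\Gamma_m$ fixed by any given $g\neq e$ tends to $0$. Writing $\operatorname{tr}$ for the normalized matrix trace, we get
$$\tau(h(y_m))-\operatorname{tr}\bigl(h(\pi_m(y_m))\bigr)\to0$$
for all polynomials $h$, and hence for all continuous $h$ on $[-2,2]$. Taking $h(t)=\max(|t|-\eps_0,0)^2$ shows that the $\|\cdot\|_2$-distance from $y_m$ to its truncation at $\pm\eps_0$ tends to $0$.
\end{proof}

\end{document}
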